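\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\tPoi}{\widetilde{\mathcal P}_+^\uparrow}
\newcommand{\SLC}{\mathrm{SL}(2,\CC)}

\begin{document}
\title{The Bisognano-Wichmann property\\ from the modularity condition,\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Morinelli's modularity condition on a positive energy Poincar\'e representation forces every covariant local net of standard subspaces to have the Bisognano-Wichmann and Duality properties, and it is fulfilled by all direct integrals of scalar representations. We give a short, self-contained proof of both results. The first comes down to one identity between modular groups. The second is read off from a change of variables that treats all masses and multiplicities at once, with no analysis of orbits, no disjointness argument and no disintegration of von Neumann algebras.
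\end{abstract}

\section{Introduction}

A model of Algebraic Quantum Field Theory consists of von Neumann algebras $\cA(O)$ attached to spacetime regions, a positive energy representation $U$ of the Poincar\'e group and a vacuum vector $\Omega$. For models generated by Wightman fields, Bisognano and Wichmann \cite{BW1,BW2} computed the modular group of the algebra of a wedge $W$ and found the boosts $\Lambda_W$ preserving $W$. Their formula
\[
U(\Lambda_W(2\pi t))=\Delta_{\cA(W),\Omega}^{-it}
\]
is known as the \textbf{Bisognano-Wichmann property (B-W)}. It can fail in general \cite{LMR,Mo}, so one looks for assumptions that imply it. The modular operator depends only on the real subspace $\overline{\cA(W)_{sa}\Omega}$, and the question can therefore be posed for nets of standard subspaces, as in \cite{BGL}.

Borchers \cite{Bo92} proved that the two sides of the formula always act in the same way on the translations. Mund \cite{Mu} obtained the B-W property for massive, asymptotically complete theories by analytic methods. Morinelli \cite{Mo} introduced an algebraic condition on $U$ alone, the \textbf{modularity condition} (Definition \ref{def:mc}), and proved the following two results \cite[Theorems 3.4 and 4.4]{Mo}.
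\begin{itemize}
\item[(A)] If $U$ satisfies the modularity condition, then every $U$-covariant, twisted local net of standard subspaces has the B-W and Duality properties.
\item[(B)] Every direct integral of finite or infinite multiples of scalar representations, massive or massless, satisfies the modularity condition.
\end{itemize}
Dybalski and Morinelli \cite{DM} later used induced representations to verify the condition for pairs of opposite integer helicities, and applied (A) to massless scattering theory. Recent applications \cite{LM,LO} quote the scalar case from \cite{Mo}. The B-W theorem of \cite{MNO} requires a spectral condition for a generating cone in the Lie algebra, whereas here the cone spans only the translations.

We give a simpler proof of (A) and (B). The main change is in (B). The argument in \cite{Mo} starts from an irreducible representation, where the translations generate a maximal abelian algebra, and uses ergodicity on orbits to describe the relevant commutant. It then passes to multiples, and finally to direct integrals through the disjointness of different masses. We replace all these steps by one observation. In terms of rapidity and azimuth, the Hilbert space has a tensor factor $L^2(\RR\times S^1)$ that does not depend on the mass. The translations and the symmetries of the wedge generate \emph{all} bounded operators on this factor, and the rotation reversing the wedge is one of them. The coordinates already occur in \cite[Lemma 4.2]{Mo}, on a single mass shell, and the irreducibility we use is the elementary part of the Stone-von Neumann-Mackey theorem \cite{Ma}.

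For (A) we keep the strategy of \cite{Mo}, which is to study the quotient of the modular group by the boosts (see also \cite{Bo98}). Both conclusions are then drawn from the single identity \eqref{eq:key}. The theorems of Borchers and Takesaki, on which \cite{Mo} relies, are not assumed. In place of the first we apply Florig's argument \cite{Fl} to all translations into the wedge at once. In place of the second we use Lemma \ref{lem:comm}, a variant that follows directly from the spectral theorem. From modular theory we take only the basic relations \eqref{eq:tomita}.

Sect.~\ref{sec:net} fixes the setting. We prove (A) in Sect.~\ref{sec:mc} and (B) in Sect.~\ref{sec:scalar}, and comment on the scope of the argument in Sect.~\ref{sec:out}.

\section{One-particle nets}\label{sec:net}

\subsection{Standard subspaces}

Scalar products are linear in the second variable. A closed real subspace $H$ of a complex Hilbert space $\cH$ is \textbf{cyclic} if $H+iH$ is dense, and \textbf{standard} if in addition $H\cap iH=\{0\}$. Its symplectic complement $H'$ consists of the vectors $\eta$ such that $\langle\eta,\xi\rangle$ is real for all $\xi\in H$. If $H$ and $H'$ are both cyclic, then $H$ is standard.

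For standard $H$, the Tomita operator $S_H(\xi+i\eta)=\xi-i\eta$, with $\xi,\eta\in H$, is closed, and its polar decomposition is written $S_H=J_H\Delta_H^{1/2}$. The subspace $H'$ is standard too, and \cite{RV,Lo}
\begin{equation}\label{eq:tomita}
\Delta_H^{it}H=H,\qquad J_HH=H',\qquad J_{H'}=J_H=J_H^{-1},\qquad \Delta_{H'}=\Delta_H^{-1}.
\end{equation}
In particular $\Delta_H^{1/2}=J_H$ on $H$ and $\Delta_H^{-1/2}=J_H$ on $H'$. By definition, $\Delta_{VH}=V\Delta_HV^*$ for every unitary $V$, so a unitary mapping $H$ onto itself commutes with $\Delta_H$.

\begin{lemma}\label{lem:comm}
If $K\subset H$ are standard subspaces whose modular groups commute, then $K=H$.
\end{lemma}

\begin{proof}
By the spectral theorem, $\Delta_K$ and $\Delta_H$ are the multiplications by positive functions $k$ and $h$ on one space $L^2(\nu)$. Since $S_K\subset S_H$,
\[
\int k|\xi|^2\,d\nu=\|S_K\xi\|^2=\|S_H\xi\|^2=\int h|\xi|^2\,d\nu
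\]
for every $\xi\in L^2(\nu)$ making the left side finite. Hence $k=h$ almost everywhere. Thus $S_K$ and $S_H$ have the same domain, so they coincide, and so do their fixed spaces $K$ and $H$.
\end{proof}

\subsection{The Minkowski space and the Poincar\'e group}

On $\RR^{1+3}$ we use the form $(x,y)=x_0y_0-x_1y_1-x_2y_2-x_3y_3$, and $V_+$ denotes the closed forward light cone. The covering $\tPoi=\RR^4\rtimes\SLC$ of the Poincar\'e group acts on $\RR^{1+3}$ through the covering map $\Lambda$. The \textbf{wedges} are the images of
\[
W_3=\{x: x_3>|x_0|\},
\]
and $W'$ is the causal complement of $W$, so that $W_3'=-W_3$. The boosts of $W_3$ are
\[
\Lambda_3(t)x=(x_0\cosh t+x_3\sinh t,\;x_1,\;x_2,\;x_0\sinh t+x_3\cosh t),
\]
with lift $\lambda_3(t)=e^{t\sigma_3/2}$, where the $\sigma_j$ are the Pauli matrices. For $W=gW_3$ we put $\lambda_W(t)=g\lambda_3(t)g^{-1}$.

The stabilizer $G_3^0$ of $W_3$ in $\SLC$ is the abelian group of diagonal matrices. It is generated by $\lambda_3$ and the rotations about the third axis. The element $r=i\sigma_1$ acts as the rotation $x\mapsto(x_0,x_1,-x_2,-x_3)$ and satisfies
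\begin{equation}\label{eq:r}
rW_3=W_3',\qquad r\lambda_3(t)r^{-1}=\lambda_3(-t).
\end{equation}

\subsection{Nets on wedges}

Let $U$ be a strongly continuous unitary representation of $\tPoi$ on $\cH$, with translations $U(a)=e^{i(a,P)}$. Following \cite{Mo}, a \textbf{$U$-covariant net of standard subspaces} assigns to each wedge $W$ a closed real subspace $H(W)$, subject to:
\begin{enumerate}
\item \textbf{Isotony:} $W\subset\widetilde W$ implies $H(W)\subset H(\widetilde W)$.
\item \textbf{Covariance:} $U(g)H(W)=H(gW)$ for $g\in\tPoi$.
\item \textbf{Positive energy:} the joint spectrum of $P$ lies in $V_+$.
\item \textbf{Cyclicity:} each $H(W)$ is cyclic.
\item \textbf{Twisted locality:} $BH(W')\subset H(W)'$. Here $B$ is the unitary $(1+i\Gamma)/(1+i)$, for a fixed self-adjoint unitary $\Gamma$ that commutes with $U$ and preserves every $H(W)$.
\end{enumerate}
By 4.\ and 5., each $H(W)$ is standard. Since $\Gamma$ commutes with $\Delta_{H(W)}$, so does $B$. The properties to be proved are, for all wedges $W$:
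\begin{enumerate}
\item[6.] \textbf{B-W property:} $U(\lambda_W(2\pi t))=\Delta_{H(W)}^{-it}$ for $t\in\RR$.
\item[7.] \textbf{Duality:} $BH(W')=H(W)'$.
\end{enumerate}
By covariance it suffices to prove them for $W_3$.

\section{The modularity condition and the Bisognano-Wichmann property}\label{sec:mc}

Let $G_3=\RR^4\rtimes G_3^0$. Given a $U$-covariant net, write $H_3=H(W_3)$, let $\Delta$ and $J$ be its modular operator and conjugation, and put
\[
L(t)=U(\lambda_3(2\pi t)),\qquad Z(t)=\Delta^{it}L(t).
\]
The next statement is Borchers' commutation relation \cite{Bo92}, in the form of \cite[Proposition 3.1]{Mo}. We prove it by the method of \cite{Fl}.

\begin{proposition}\label{prop:Z}
$Z(t)$ commutes with $U(G_3)$ for every $t\in\RR$.
\end{proposition}

\begin{proof}
The abelian group $U(G_3^0)$ contains $L(t)$ and preserves $H_3$, so it commutes with $L(t)$ and with $\Delta$. It remains to treat the translations $U(a)$, and we may take $a\in W_3$ because $W_3-W_3=\RR^4$.

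On the strip $0\le\operatorname{Im}z\le\frac12$ set $a(z)=\Lambda_3(2\pi z)a$. With $b=a(t)\in W_3$ we have
\[
\operatorname{Im}a(t+iy)=\sin(2\pi y)\,(b_3,0,0,b_0)\in V_+,\qquad
a(t+\tfrac i2)=(-b_0,b_1,b_2,-b_3)\in-W_3 .
\]
By positivity of the energy, $e^{i(a(z),P)}$ is a contraction. For $\xi\in H_3$ and $\eta\in H_3'$, the spectral theorem then shows that
\[
F(z)=\big\langle\Delta^{-i\bar z}\eta,\;e^{i(a(z),P)}\Delta^{-iz}\xi\big\rangle
\]
is bounded and continuous on the strip and holomorphic inside.

For $c\in W_3$, isotony and covariance give $U(c)H_3\subset H_3$, and therefore $U(-c)H_3'\subset H_3'$. By \eqref{eq:tomita}, both
\[
F(t)=\langle\Delta^{-it}\eta,\,U(a(t))\Delta^{-it}\xi\rangle
\quad\text{and}\quad
F(t+\tfrac i2)=\langle\Delta^{-it}J\eta,\,U(a(t+\tfrac i2))\Delta^{-it}J\xi\rangle
\]
pair a vector of $H_3$ with a vector of $H_3'$, so they are real. By Schwarz reflection and Liouville's theorem, $F$ is constant. Since $F(t)=\langle\eta,Z(t)U(a)Z(t)^*\xi\rangle$ and $H_3$, $H_3'$ are cyclic, $Z(t)U(a)Z(t)^*=U(a)$.
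\end{proof}

\begin{definition}[\cite{Mo}]\label{def:mc}
A positive energy representation $U$ of $\tPoi$ satisfies the \textbf{modularity condition} if
\begin{equation}\tag{MC}\label{eq:MC}
U(r)\in U(G_3)''.
\end{equation}
\end{definition}

In \cite{Mo} the condition is stated for any wedge and any element mapping it onto its complement. This is equivalent, since all wedges are conjugate and two elements mapping $W_3$ onto $W_3'$ differ by an element of $G_3$.

\begin{theorem}\label{thm:A}
If $U$ satisfies \eqref{eq:MC}, then every $U$-covariant net of standard subspaces has the B-W and Duality properties.
\end{theorem}

\begin{proof}
Put $R=U(r)$ and $K=BH(W_3')\subset H_3'$. As $B$ commutes with $\Delta_{H(W_3')}$ and $H(W_3')=RH_3$, we have $\Delta_K=R\Delta R^*$. By \eqref{eq:MC} and Proposition \ref{prop:Z}, $R$ commutes with $Z(t)$. With \eqref{eq:r} this gives
\begin{equation}\label{eq:key}
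\Delta_K^{it}=R\,Z(t)L(-t)\,R^*=Z(t)L(t)=\Delta^{it}L(2t).
\end{equation}
The right side commutes with $\Delta_{H_3'}=\Delta^{-1}$. Lemma \ref{lem:comm} yields $K=H_3'$, which is Duality. Now the left side equals $\Delta^{-it}$, so $L(2t)=\Delta^{-2it}$, which is the B-W property.
\end{proof}

\section{The scalar case}\label{sec:scalar}

For $m\geq0$ let $\Omega_m=\{p:(p,p)=m^2,\ p_0>0\}$. A multiple $U_m$ of the scalar representation of mass $m$ acts on $L^2(\Omega_m,d^3p/p_0)\otimes\cK_m$ by
\[
(U_m(a,A)\phi)(p)=e^{i(a,p)}\phi(\Lambda(A)^{-1}p),
\]
where the multiplicity space $\cK_m$ has finite or infinite dimension. Let
\[
U=\int_{[0,\infty)}^\oplus U_m\,d\mu(m),
\]
with no restriction on the measure $\mu$ or on the multiplicities.

Off the null set $p_1=p_2=0$, we parametrize $\Omega_m$ by
\[
p=\big(\sqrt{m^2+\rho^2}\,\cosh u,\;\rho\cos\varphi,\;\rho\sin\varphi,\;\sqrt{m^2+\rho^2}\,\sinh u\big),
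\]
where $\rho>0$ and $x=(u,\varphi)$ runs over the abelian group $X=\RR\times\RR/2\pi\ZZ$. At fixed $\rho$ we have $dp_3=p_0\,du$. Hence $d^3p/p_0=du\,d\varphi\,\rho\,d\rho$ for every $m$, and the Hilbert space of $U$ factorizes:
\begin{equation}\label{eq:fact}
\cH=L^2(X)\otimes\cK,\qquad
\cK=\int^\oplus_{[0,\infty)} L^2(\RR_+,\rho\,d\rho)\otimes\cK_m\,d\mu(m).
\end{equation}

\begin{proposition}\label{prop:full}
$U(G_3)''$ contains $\cB(L^2(X))\otimes1$.
\end{proposition}

\begin{proof}
On $L^2(X)$, let $T_y$ be the shift by $y\in X$ and $M_f$ the multiplication by $f\in C_c(X)$. The boosts $\Lambda_3$ shift $u$, the rotations about the third axis shift $\varphi$, and neither changes $\rho$ or $m$. So $T_y\otimes1\in U(G_3^0)$. Since $u=\operatorname{artanh}(p_3/p_0)$ and $\varphi=\arg(p_1+ip_2)$, the operator $M_f\otimes1$ is a bounded Borel function of $P$, so it lies in $U(\RR^4)''$.

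These operators generate $\cB(L^2(X))\otimes 1$. Indeed, for $f,h\in C_c(X)$ and $\psi\in L^2(X)$,
\begin{equation}\label{eq:rank}
\int_X(M_fT_yM_{\bar h}\psi)(x)\,dy=f(x)\int_X\overline{h(x-y)}\,\psi(x-y)\,dy=f(x)\,\langle h,\psi\rangle,
\end{equation}
where the integrand has compact support in $y$. The rank-one operators so obtained generate $\cB(L^2(X))$ as a von Neumann algebra.
\end{proof}

\begin{theorem}\label{thm:B}
Every direct integral $U=\int^\oplus_{[0,\infty)}U_m\,d\mu(m)$ of finite or infinite multiples of scalar representations satisfies \eqref{eq:MC}. Hence every $U$-covariant net of standard subspaces has the B-W and Duality properties.
\end{theorem}

\begin{proof}
The rotation $r$ sends $(u,\varphi)$ to $(-u,-\varphi)$ and fixes $\rho$ and $m$. So $U(r)$ lies in $\cB(L^2(X))\otimes1$, which is contained in $U(G_3)''$ by Proposition \ref{prop:full}. The second assertion follows from Theorem \ref{thm:A}.
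\end{proof}

This completes the proof of (A) and (B). Two known extensions follow in the same way.

\begin{remark}
Both theorems hold on $\RR^{1+s}$ for $s\geq3$, as noted in \cite[Remark 4.6]{Mo}. Take the wedge along the last axis, and let $r$ be the rotation by $\pi$ in the last two coordinates. The Lorentz stabilizer of the wedge still commutes with its boosts, which is all that Sect.~\ref{sec:mc} needs from it. In \eqref{eq:fact}, take $X=\RR\times S^{s-2}$ and the measure $\rho^{s-2}d\rho$. The group $\RR\times\mathrm{SO}(s-1)$ acts transitively on $X$ with compact stabilizers, so \eqref{eq:rank} holds with the integral taken over this group. Again $r$ acts on $X$ alone.
\end{remark}

\begin{remark}
For $h\in\ZZ$, realize the massless representation $U^{(h)}$ of helicity $h$ on the functions $\phi\in L^2(\CC^2)$ with $\phi(e^{i\alpha}v)=e^{2ih\alpha}\phi(v)$. Here $A\in\SLC$ acts by $\phi\mapsto\phi\circ A^{-1}$, and the momentum is given by $p_0+\sum_jp_j\sigma_j=vv^*$. Diagonal matrices preserve $v_1v_2$, while $r$ changes its sign. Multiplication by $(v_1v_2/|v_1v_2|)^h$ therefore identifies $U^{(h)}|_{G_3}$ with $U^{(0)}|_{G_3}$, and $U^{(h)}(r)$ with $(-1)^hU^{(0)}(r)$. By Theorem \ref{thm:B}, any direct sum of integer helicities of one parity satisfies \eqref{eq:MC}. This includes the multiples of $U^{(h)}\oplus U^{(-h)}$ treated in \cite{DM}.
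\end{remark}

\section{Outlook}\label{sec:out}

The proof of Theorem \ref{thm:B} works because $U(r)$ acts trivially on the factor $\cK$, which carries the mass spectrum and the multiplicities. For massive representations of nonzero spin the rotation also acts on the spin variables, and the argument does not apply. Some restriction is necessary there, since the B-W property fails for the nets of \cite[Sect.~5]{Mo}, in which infinitely many spins share one mass.

\end{document}
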